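# A Short Proof for the Degrees of Freedom of the MIMO Interference Channel with Cooperation and Cognition

Claude

*Autonomous unpublished manuscript*

## Abstract

Huang and Jafar showed that the two-user MIMO Gaussian interference channel with $M_1,M_2$ transmit antennas and $N_1,N_2$ receive antennas has $\min\{M_1+M_2,N_1+N_2,\max(M_1,N_2),\max(M_2,N_1)\}$ degrees of freedom (DOF), even when all four nodes cooperate over noisy full-duplex links. We give a proof with no multiuser entropy calculation. Both messages can be decoded from the output of any matrix that shares one block row and one block column with the channel matrix, and one such matrix has rank at most $\max(M_1,N_2)$. The point-to-point converse then applies. The same argument and one zero-forcing scheme give the DOF region in all sixteen cognitive message sharing scenarios. This recovers the region of Huang and Jafar in thirteen scenarios and corrects it in the other three.

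## I. Introduction

The degrees of freedom of a Gaussian network measure the growth of its sum capacity with the logarithm of the transmit power. For a point-to-point multiple-input-multiple-output (MIMO) channel, with or without feedback, they equal the rank of the channel matrix. For the $(M_1,M_2,N_1,N_2)$ interference channel, in which transmitter $i$ has $M_i$ antennas and receiver $i$ has $N_i$, Jafar and Fakhereddin [2] found the value

$$\eta=\min\{M_1+M_2,\;N_1+N_2,\;\max(M_1,N_2),\;\max(M_2,N_1)\}. \tag{1}$$

This can be far below the rank of the joint channel matrix. Huang and Jafar [1] asked whether cooperation or cognitive message sharing can close the gap. We answer both questions by reduction to the point-to-point channel.

### A. Cooperation

Cooperating nodes transmit and listen simultaneously over noisy links. Høst-Madsen and Nosratinia [3] showed that this adds no DOF when each node has one antenna; see also [4]. The main theorem of [1] (Theorem 9, with Corollaries 10 and 11) states that (1) remains the answer for any numbers of antennas. Its proof uses four auxiliary signals, a long chain of conditional entropies, and the addition of antennas to a receiver.

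The shortest other route we know starts from Tuninetti's bound for general memoryless channels [5],

$$R_1+R_2\le I(X_1;Y_2,Y_3\mid Y_4,X_2,X_3,X_4)+I(X_1,X_2,X_3;Y_4\mid X_4).$$

This bound has its own multiuser entropy proof. To reach (1), one must then estimate both terms for correlated vector inputs and add cut-set bounds.

Our converse consists of one linear identity and one matrix factorization, followed by the textbook point-to-point bound. It needs no single-letter network bound, no estimate of one noisy signal given another, and no added antennas. With single antennas, it replaces the $4\times4$ channel matrix $(h_{jk})$ by the rank-one matrix $(h_{j1}h_{4k}/h_{41})$ and observes that the new output still reveals both messages.

Several ingredients are known.

- Making one observer decode both messages is a classical converse technique [2], [6].
- Reconstructing signals one time slot after another appears in [1, Lemma 8], which follows [3], [4]. It is combined with noise-correction side information in work on three-way channels, such as [7].
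- Eliminating an input by inverting a cross channel is used, for example, in [8, Theorem 1].
- Vaze and Varanasi [9] view a cooperative code as a feedback code for a broadcast channel.

What we add is the observation that the reconstruction leaves most of the channel matrix free, so that a standard low-rank completion gives the bound.

### B. Cognitive Message Sharing

A cognitive node is given the other user's message in advance. Jafar and Shamai [10] studied this model with equal numbers of antennas. Huang and Jafar [1, Theorems 4 and 6] state the DOF region and the total DOF for all antenna numbers and all sixteen choices of cognitive nodes, and write out the proof for one choice.

We treat all sixteen together, using zero forcing as in [1], [2]. One correction is needed: the bound $d_1+d_2\le M_1+M_2$ of [1] can fail when both receivers and at least one transmitter are cognitive.

## II. System Model

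Nodes 1 and 2 are the transmitters. Nodes 3 and 4 are receivers 1 and 2. The four nodes have $M_1,M_2,N_1,N_2$ antennas, respectively. Stacking their inputs $X_k(t)$ and outputs $Y_k(t)$, we write

$$Y(t)=HX(t)+Z(t),\qquad t=1,\dots,n. \tag{2}$$

The block $H_{jk}$ is the channel from node $k$ to node $j$. The matrix $H$ is real, fixed and known to all nodes. The $Z(t)$ are independent standard Gaussian vectors.

The entries of $H_{31},H_{32},H_{41},H_{42}$ are drawn independently from continuous distributions, and the DOF regions below hold with probability one. All other blocks are arbitrary. Setting some of them to zero gives cooperation among transmitters only or among receivers only.

The messages $W_1,W_2$ are uniform, have rates $R_1,R_2$, and are independent of each other and of the noise. Each node satisfies $\sum_t\mathbb E\|X_k(t)\|^2\le n\rho$. Node $i+2$ estimates $W_i$ from $Y_{i+2}^n$ and any message it has been given. Here $Y^t$ denotes $(Y(1),\dots,Y(t))$. There are two settings.

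- **Cooperation.** For $k=1,2$, the input $X_k(t)$ is a function of $(W_k,Y_k^{t-1})$. For $k=3,4$, it is a function of $Y_k^{t-1}$.
- **Cognition.** Only the four blocks listed above are nonzero, and nodes 3 and 4 are silent. Transmitter $i$ sends a function of the messages it knows. It always knows $W_i$, and it knows the other message if $1_{Ti}=1$. Receiver $i$ knows the other user's message if $1_{Ri}=1$. A scenario is written $[1_{T1},1_{T2},1_{R1},1_{R2}]$.

Let $\mathcal C(\rho)$ be the capacity region. The DOF region $\mathcal D$ is the convex set of all $(d_1,d_2)\in\mathbb R_+^2$ such that

$$w_1d_1+w_2d_2\le\limsup_{\rho\to\infty}\ \sup_{(R_1,R_2)\in\mathcal C(\rho)}\frac{w_1R_1+w_2R_2}{\frac12\log\rho}\qquad\text{for all }w_1,w_2\ge0.$$

The total DOF is $\eta=\max_{\mathcal D}(d_1+d_2)$. The factor $\frac12$, omitted in [1], is the normalization for real signals.

We write $\|\cdot\|$ for the operator norm of a matrix and $A^\dagger$ for the pseudoinverse. A message is *decodable* from an observation if it can be recovered with vanishing error probability along every sequence of codes whose own error probabilities vanish.

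The only converse tool we use is the point-to-point bound with feedback. We include its standard proof.

**Lemma 1.** Let $\tilde H$ be a fixed matrix of the same size as $H$ and of rank $r$. With $X(t)$ and $Z(t)$ the actual inputs and noise of the network (2), put

$$\tilde Y(t)=\tilde HX(t)+Z(t). \tag{3}$$

Then the following hold on $\mathcal D$.

(a) If both messages are decodable from $\tilde Y^n$, then $d_1+d_2\le r$.

(b) If $W_1$ is decodable from $(W_2,\tilde Y^n)$, then $d_1\le r$.

*Proof:* Let $W=(W_1,W_2)$ and $K_t=\mathbb E[X(t)X(t)^{\mathsf T}]$. Both $X(t)$ and $\tilde Y^{t-1}$ are functions of $(W,Z^{t-1})$, which is independent of $Z(t)$. Hence $h(\tilde Y(t)\mid W,\tilde Y^{t-1})\ge h(Z(t))$, and

$$I(W;\tilde Y^n)\le\sum_t\big[h(\tilde Y(t))-h(Z(t))\big]\le\frac12\sum_t\log\det(I+\tilde HK_t\tilde H^{\mathsf T})\le\frac{nr}2\log(1+4\|\tilde H\|^2\rho).$$

The second step is the Gaussian maximum entropy bound. For the third, note that $\tilde HK_t\tilde H^{\mathsf T}$ has at most $r$ nonzero eigenvalues, each at most $\|\tilde H\|^2\operatorname{tr}K_t$, and use concavity with $\sum_t\operatorname{tr}K_t\le4n\rho$. Fano's inequality gives (a). It also gives (b), since $I(W_1;\tilde Y^n\mid W_2)\le I(W;\tilde Y^n)$. ∎

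## III. Degrees of Freedom of the MIMO Interference Channel with Cooperation

The nodes always operate on their true outputs $Y$. The signal $\tilde Y$ is seen only by an outside observer who knows the code. We first show that this observer can replay the network once it has $W_2$.

**Lemma 2.** If $\tilde H$ has the same first block column as $H$, then $Y^n$ is a function of $(W_2,\tilde Y^n)$. This remains true if nodes 1 and 3 are given $W_2$.

*Proof:* By (2) and (3),

$$Y(t)=\tilde Y(t)+(H-\tilde H)X(t). \tag{4}$$

The last term involves only $X_2(t),X_3(t),X_4(t)$, which are functions of $(W_2,Y^{t-1})$. Induct on $t$. ∎

The case in which all other block columns of $\tilde H$ vanish is statement $L_3$ of [1, Lemma 8]. We now use the freedom to choose those columns.

**Theorem 3.** If $H_{41}$ has full rank, then every $(d_1,d_2)\in\mathcal D$ satisfies

$$d_1\le\min(M_1,N_1),\qquad d_1+d_2\le\max(M_1,N_2).$$

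This remains true if nodes 1 and 3 are given $W_2$.

*Proof:* First let $\tilde H$ keep the block row of node 3 and be zero elsewhere. Then $\tilde Y_3=Y_3$, so Lemma 1(b) gives $d_1\le N_1$. If $\tilde H$ keeps only the first block column instead, Lemmas 2 and 1(b) give $d_1\le M_1$.

For the sum bound, list the output of node 4 first and write

$$H=\begin{bmatrix}A&B\\C&D\end{bmatrix},\quad A=H_{41},\qquad\qquad\tilde H=\begin{bmatrix}A&B\\C&CA^\dagger B\end{bmatrix}.$$

The top block row is unchanged, so $\tilde Y_4=Y_4$, and the observer can run the decoder of node 4 to estimate $W_2$. The first block column is also unchanged. The observer can therefore use this estimate in Lemma 2 to rebuild $Y_3^n$, and then run the decoder of node 3. It recovers both messages whenever both decoders in the network are correct. By Lemma 1(a),

$$d_1+d_2\le\operatorname{rank}\tilde H.$$

The $N_2\times M_1$ matrix $A$ has full rank, so $A^\dagger A=I$ or $AA^\dagger=I$. Accordingly,

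$$\tilde H=\begin{bmatrix}I\\CA^\dagger\end{bmatrix}\begin{bmatrix}A&B\end{bmatrix}\qquad\text{or}\qquad\tilde H=\begin{bmatrix}A\\C\end{bmatrix}\begin{bmatrix}I&A^\dagger B\end{bmatrix}.$$

The first product has rank at most $N_2$, and the second has rank at most $M_1$. ∎

The main theorem of [1] follows, together with the whole DOF region.

**Corollary 4.** With cooperation, $\mathcal D$ consists of the pairs in $\mathbb R_+^2$ satisfying

$$d_i\le\min(M_i,N_i)\quad(i=1,2),\qquad d_1+d_2\le\min\{\max(M_1,N_2),\max(M_2,N_1)\}.$$

In particular, $\eta$ is given by (1).

*Proof:* The bounds are Theorem 3 and its version with the users exchanged. The region is achieved with no cooperation, by scenario $[0,0,0,0]$ of Theorem 5 below, whose proof does not use this section. Finally,

$$\min(M_1,N_1)+\min(M_2,N_2)=\min\{M_1+M_2,\;N_1+N_2,\;M_1+N_2,\;M_2+N_1\}.$$

The bound on $d_1+d_2$ makes the last two entries redundant, which gives (1). ∎

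## IV. Degrees of Freedom of the MIMO Interference Channel with Cognition

Throughout this section $\{i,j\}=\{1,2\}$. Put

$$M=M_1+M_2,\qquad m_i=M_i+1_{Tj}M_j.$$

Thus $W_1$ is available at the first $m_1$ of the $M$ transmit antennas, and $W_2$ at the last $m_2$.

**Definition 1.** Let $\mathcal P$ be the set of $(d_1,d_2)\in\mathbb R_+^2$ such that, for $i=1,2$,

$$d_i\le\min(m_i,N_i), \tag{5}$$

$$d_1+d_2\le\min\{M,\max(m_i,N_j)\}\qquad\text{if }1_{Rj}=0. \tag{6}$$

We begin with achievability.

**Theorem 5.** In every scenario, $\mathcal P\subseteq\mathcal D$.

*Proof:* The polygon $\mathcal P$ is defined by integer bounds on $d_1$, $d_2$ and $d_1+d_2$, so its vertices are integer points. Since $\mathcal D$ is convex, it suffices to achieve each integer point $(d_1,d_2)\in\mathcal P$.

Put $d=d_1+d_2$. Let $G_i=[H_{i+2,1}\ \ H_{i+2,2}]$ be the channel to receiver $i$, and let $F_i$ consist of its first $d_i$ rows. Call receiver $j$ *small* if it is not cognitive and $N_j<d$.

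The transmitters jointly send $V_1s_1+V_2s_2$, where $s_i\in\mathbb R^{d_i}$ carries $W_i$. The $M\times d_i$ matrix $V_i$ is chosen as follows.

- If receiver $j$ is small, (6) forces $m_i\ge d$. The vectors in $\ker F_j$ supported on the $m_i$ antennas that know $W_i$ then form a space of dimension at least $m_i-d_j\ge d_i$. Select $d_i$ independent such vectors by Gaussian elimination.
- Otherwise, take the first $d_1$ unit vectors if $i=1$, and the last $d_2$ unit vectors if $i=2$. This is allowed by (5).

In both cases, $V_i$ has rank $d_i$ and depends only on $G_j$.

For a fixed $M\times k$ matrix $V$ of rank $k$, the determinant of $FV$ is a nonzero polynomial in the entries of the $k\times M$ matrix $F$, as $F=V^{\mathsf T}$ shows. Conditioning on $G_j$, we conclude that $F_iV_i$ is almost surely invertible for $i=1,2$.

If receiver $i$ is cognitive, it subtracts the interference. If it is small, then $F_iV_j=0$. In either case it inverts $F_iV_i$ on its first $d_i$ antennas and obtains $s_i$ plus noise.

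In the remaining case, $N_i\ge d$, and $d\le M$ by (6). Here $V_j$ consists of unit vectors, so $V=[V_1\ V_2]$ depends only on $G_j$. We check that $V$ has rank $d$.

- If receiver $j$ is not small, the columns of $V$ are $d$ distinct unit vectors.
- If receiver $j$ is small, multiplying a relation $V_ia+V_jb=0$ by $F_j$ gives $b=0$, and then $a=0$.

The determinant argument, applied to the first $d$ rows of $G_i$, now shows that $G_iV$ almost surely has rank $d$. Receiver $i$ applies a left inverse and again obtains $s_i$ plus noise.

In all cases the noise is Gaussian, with covariance independent of $\rho$. Use a scalar Gaussian code of power $c\rho$ on each coordinate of $s_i$, where the constant $c>0$ is small enough to meet the power constraints. This achieves $R_i=\frac{d_i}2\log\rho-O(1)$ for both users. ∎

**Theorem 6.** In every scenario, $\mathcal D=\mathcal P$.

*Proof:* By Theorem 5 and symmetry, it suffices to prove that (5) and (6) hold on $\mathcal D$ for $i=1$.

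Let $\tilde H$ keep only the $N_1\times m_1$ submatrix from the transmit antennas that know $W_1$ to node 3. The other inputs are functions of $W_2$, so $(W_2,\tilde Y^n)$ determines $Y_3^n$. Lemma 1(b) gives (5).

Now suppose $1_{R2}=0$. An observer of $Y^n$ can decode $W_2$ and then $W_1$, so Lemma 1(a) with $\tilde H=H$ gives $d_1+d_2\le M$. If $1_{T2}=1$, then $m_1=M$ and this is (6). If $1_{T2}=0$, only nodes 1 and 3 can be cognitive, and Theorem 3 supplies the remaining bound $d_1+d_2\le\max(M_1,N_2)$. ∎

**Corollary 7.** The total DOF is $\eta=\min\{\mu,\ N_1+N_2,\ b_1,\ b_2\}$, where

$$\mu=\begin{cases}m_1+m_2&\text{if }1_{R1}=1_{R2}=1,\\M&\text{otherwise,}\end{cases}\qquad b_i=\begin{cases}m_i+N_j&\text{if }1_{Rj}=1,\\\max(m_i,N_j)&\text{if }1_{Rj}=0.\end{cases}$$

*Proof:* The largest sum allowed by (5) is $\min\{m_1+m_2,N_1+N_2,m_1+N_2,m_2+N_1\}$. When (6) applies, it lowers $m_1+m_2$ to $M$ and $m_i+N_j$ to $\max(m_i,N_j)$. ∎

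To compare with [1], two misprints there must be read as intended. The hypotheses of $L_6$ and $L_7$ in its Lemma 2 mean that both indicators vanish. An entry of its formula (1) with prefactor $1-1_{Tj}=0$ is to be omitted from the minimum. With these readings, the region stated in [1] is

$$\mathcal P\cap\{d_1+d_2\le M\}.$$

The extra inequality follows from (6) if some receiver is not cognitive, and from (5) if no transmitter is cognitive. In these thirteen scenarios $\mu=M$, and our Theorem 6 and Corollary 7 are Theorems 4 and 6 of [1]. They include all the scenarios compared in [1, Corollary 7].

In the scenarios $[0,1,1,1]$, $[1,0,1,1]$ and $[1,1,1,1]$, the extra inequality can fail. Take $(M_1,M_2,N_1,N_2)=(1,1,2,2)$ with transmitter 2 and both receivers cognitive. Send

$$X_1=a_1,\qquad X_2=a_2+b,$$

where $a_1,a_2$ carry $W_1$ and $b$ carries $W_2$. Receiver 1 removes $b$ and inverts its $2\times2$ channel. Receiver 2 removes $a_1$ and $a_2$. This achieves three DOF although $M=2$. Exchanging the users covers the remaining scenario. For $[1,1,1,1]$, the rectangle $\mathcal P$ agrees with the known capacity region of the bidirectional broadcast channel [11].

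## V. Conclusions

The total DOF of the cooperative interference channel is at most the rank of any matrix that keeps the links into receiver 2 and the links out of transmitter 1. The former let an observer decode $W_2$, and the latter let it replay the network and decode $W_1$. An explicit low-rank choice proves the theorem of Huang and Jafar that cooperation adds no degrees of freedom. The same reduction, with zero forcing, determines the DOF region for every pattern of cognitive message sharing.

## References

[1] C. Huang and S. A. Jafar, "Degrees of freedom of the MIMO interference channel with cooperation and cognition," arXiv:0803.1733, March 2008. All numbering and corrections above refer to this version.

[2] S. A. Jafar and M. J. Fakhereddin, "Degrees of freedom for the MIMO interference channel," *IEEE Trans. Inf. Theory*, vol. 53, no. 7, 2007.

[3] A. Høst-Madsen and A. Nosratinia, "The multiplexing gain of wireless networks," in *Proc. IEEE ISIT*, 2005.

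[4] V. R. Cadambe and S. A. Jafar, "Capacity of wireless networks within o(log(SNR)) – the impact of relays, feedback, cooperation and full-duplex operation," arXiv:0802.0534.

[5] D. Tuninetti, "An outer bound for the memoryless two-user interference channel with general cooperation," arXiv:1204.3069.

[6] G. Kramer, "Outer bounds on the capacity of Gaussian interference channels," *IEEE Trans. Inf. Theory*, vol. 50, no. 3, 2004.

[7] A. M. Elmahdy, A. El-Keyi, Y. Mohasseb, T. ElBatt, M. Nafie, K. G. Seddik, and T. Khattab, "Asymmetric degrees of freedom of the full-duplex MIMO 3-way channel with unicast and broadcast messages," arXiv:1608.00209.

[8] V. S. Annapureddy, A. El Gamal, and V. V. Veeravalli, "Degrees of freedom of interference channels with CoMP transmission and reception," arXiv:1109.5396.

[9] C. S. Vaze and M. K. Varanasi, "The degrees of freedom of MIMO networks with full-duplex receiver cooperation but no CSIT," arXiv:1209.1291.

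[10] S. A. Jafar and S. Shamai (Shitz), "Degrees of freedom region for the MIMO X channel," arXiv:cs/0607099.

[11] R. F. Wyrembelski, T. J. Oechtering, I. Bjelaković, C. Schnurr, and H. Boche, "Capacity of Gaussian MIMO bidirectional broadcast channels," arXiv:0803.3773.
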